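\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\mloc}{M_{\mathrm{loc}}(A)}
\newcommand{\Mloc}[1]{M_{\mathrm{loc}}(#1)}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{corol}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title[The second local multiplier algebra]{A Baire category approach to the second local multiplier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive both main theorems of Ara and Mathieu on the second local multiplier algebra of a separable $C^*$-algebra from one elementary lemma on pointwise limits.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Pedersen asked in \cite{Ped78} whether forming the local multiplier algebra $\mloc$ of a $C^*$-algebra $A$ a second time can produce anything new. It can: the first example is due to Ara and Mathieu \cite{AM06}, and $C[0,1]\otimes K(\ell^2)$ is another \cite{AFM,AM08}. On the other hand, Somerset \cite{Som} showed that $\Mloc\mloc=\mloc$ if $A$ is unital and separable and $\Prim(A)$ has a dense $G_\delta$ subset of closed points. Gogi\'c \cite{Gog} reached the same conclusion when all irreducible representations of $A$ are finite dimensional.

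For separable algebras satisfying Somerset's topological condition, Ara and Mathieu proved two theorems in \cite{AM11}. Their Theorem~4.7 says that, if $A$ has a quasicentral essential ideal, then $\Mloc B\subseteq\mloc$ for every $C^*$-algebra $B$ between $A$ and $\mloc$. Their Theorem~3.7 and Corollary~3.8 say that, for a tensor product with a non-unital simple factor, $\Mloc\mloc=\mloc$ exactly when the isolated points are dense in $\Prim(A)$. The simplest proofs known to us are the original ones, which are also those of the survey \cite{Mat}. Both take place in the injective envelope of~$A$. The first rests on the sheaf theory of \cite{AM10} and on a computation of stalks. The second uses monotone completeness, the non-commutative Tietze theorem, the Polish space of separated points and an analysis of Somerset's algebra~$K_A$.

We prove both theorems in full (Corollaries~\ref{cor:quasicentral} and~\ref{cor:tensor}) without any of these tools. We regard the elements of $\mloc$ as functions $t\mapsto x(t)\in M(A/t)$ modulo meagre sets, and observe that $\mloc$ is closed under bounded pointwise limits of sequences (Lemma~\ref{lem:limits}). If the quotients $A/t$ are unital, approximate identities converge pointwise to~$1$, so every local multiplier of $B$ is such a limit. If they are not, the same lemma shows that a suitable series multiplies an essential ideal of $\mloc$, although its sum lies outside $\mloc$. Neither argument needs a centre or a tensor product. Together they therefore give a necessary and sufficient condition for $\Mloc\mloc=\mloc$ in the whole class under consideration (Corollary~\ref{cor:iff}), which appears to be new.

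Several ideas are borrowed. Functions modulo meagre sets go back, in the commutative case, to Dixmier \cite{Dix51}, and sections over dense $G_\delta$ sets describe $\mloc$ in \cite{AM10}. The use of simple unital fibres comes from \cite{Som,AM11}. Lemma~\ref{lem:limits} combines Osgood's classical argument \cite{Osg} with the usual patching of multipliers, cf.\ \cite[Lemma~3.3.6]{AM03}. In Section~\ref{sect:nonunital}, the form of the series and the idea of testing it at a boundary point are those of \cite[Theorem~3.3]{AM11}, and our ideal $E$ plays the part of~$K_A$. The proofs of the two theorems use only textbook facts.

\section{Preliminaries}\label{sect:prelims}

\noindent
Ideals are closed and two-sided. By definition, $\mloc$ is the direct limit, under restriction, of the multiplier algebras $M(I)$ of the essential ideals $I$ of~$A$. It follows from the definition that $M_{\mathrm{loc}}$ commutes with finite direct sums and is unchanged on passing to an essential ideal.

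We use the following facts about $X=\Prim(A)$; see \cite[\S\S3.2--3.4]{Dix}. The space $X$ is a Baire space, and is second countable if $A$ is separable. For $a\in A$, the function $t\mapsto\|a+t\|$ is lower semicontinuous with supremum $\|a\|$. Open sets $U\subseteq X$ correspond to ideals $A(U)$ with primitive ideal space~$U$, and dense open sets to essential ideals. If $U$ is a disjoint union of open sets $U_i$, then $A(U)$ is the $c_0$-sum of the $A(U_i)$, so that $M(A(U))=\prod_iM(A(U_i))$.

\emph{From now on, $A$ is separable and $T\subseteq X$ is a dense $G_\delta$ subset consisting of closed points.} Thus $A/t$ is simple for $t\in T$. A statement holds for \emph{almost all} $t$ if it holds for all $t\in T$ outside a meagre subset of~$X$. By the Baire property, no non-empty relatively open subset of $T$ is meagre.

Let $U\subseteq X$ be open and $t\in U\cap T$. The image of $A(U)$ in $A/t$ is a non-zero ideal, hence all of $A/t$. The quotient map $a\mapsto a(t)=a+t$ on $A(U)$ therefore extends to a $*$-homomorphism
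\[
M(A(U))\to M(A/t),\qquad m\mapsto m(t),
\]
determined by $m(t)a(t)=(ma)(t)$ for $a\in A(U)$. These maps are compatible with restriction to smaller open sets.

\begin{lem}\label{lem:lsc}
Let $U\subseteq X$ be open and $m\in M(A(U))$.
\begin{enumerate}[\rm(i)]
\item The function $t\mapsto\|m(t)\|$ on $U\cap T$ is lower semicontinuous with supremum $\|m\|$.
\item If $\|m(t)\|\le c$ for almost all $t$ in a relatively open set $V\subseteq U\cap T$, then $\|m(t)\|\le c$ for all $t\in\ol V\cap U\cap T$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\|m(t)\|=\sup\{\|ma+t\|\mid a\in A(U),\ \|a\|\le1\}$. This gives (i), as $T$ is dense. If the relatively open set $\{t\in U\cap T\mid\|m(t)\|>c\}$ meets $\ol V$, then it meets $V$, and does so in a non-meagre set. This gives~(ii).
\end{proof}

Let $F$ be the $C^*$-algebra $\prod_{t\in T}M(A/t)$ of bounded functions, modulo the ideal of functions that vanish for almost all~$t$. We write $x(t)$ for the values of a representative of $x\in F$. Then $\|x\|\le c$ if and only if $\|x(t)\|\le c$ for almost all~$t$, and countably many identities in $F$ hold simultaneously at almost all~$t$. By Lemma~\ref{lem:lsc}, $M(A(U))$ embeds isometrically into $F$ for each dense open~$U$. Hence we may identify
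\[
\mloc=\ol{\bigcup\{M(A(U))\mid U\subseteq X\text{ dense and open}\}}\subseteq F.
\]
If $O\subseteq X$ is open, the characteristic function $\chi_{O\cap T}$ belongs to $\mloc$: it is the element $(1,0)$ of $M(A(O))\oplus M(A(X\setminus\ol O))$.

An essential ideal $I$ of $A$ has a countable approximate identity $(e_n)$, and $(e_n(t))$ is an approximate identity of $A/t$ for almost all~$t$. Consequently,
\begin{equation}\label{eq:ann}
x\in F\text{ and }(xI=0\text{ or }Ix=0)\quad\Longrightarrow\quad x=0.
\end{equation}

The next lemma is the basis of both theorems.

\begin{lem}\label{lem:limits}
Let $x\in F$, and let $(x_n)$ be a sequence in $\mloc$ such that $\|x_n(t)-x(t)\|\to0$ for almost all~$t$. Then $x\in\mloc$.
\end{lem}

\begin{proof}
After changing $x_n$ by less than $1/n$ in norm, we may assume that $x_n\in M(A(U_n))$ with $U_n$ dense and open. Choose a dense $G_\delta$ set $S\subseteq T\cap\bigcap_nU_n$ on which $x_n(t)\to x(t)$ and $\|x(t)\|\le\|x\|$. Let $\eps>0$. The sets
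\[
S_n=\{t\in S\mid\|x_n(t)-x_k(t)\|\le\eps\text{ for all }k\ge n\}
\]
cover $S$, and they are closed in $S$ by Lemma~\ref{lem:lsc}(i). By the Baire property, every non-empty open subset of $X$ contains a non-empty open set $V$ such that $V\subseteq U_n$ and $V\cap S\subseteq S_n$ for some~$n$. On $V\cap S$ we then have $\|x_n(t)-x(t)\|\le\eps$.

Take a maximal disjoint family $(V_i)$ of such sets, with corresponding indices~$n_i$. Its union $U$ is dense. By Lemma~\ref{lem:lsc}, the restriction of $x_{n_i}$ to $A(V_i)$ has norm at most $\|x\|+\eps$. These restrictions thus form an element $m$ of $\prod_iM(A(V_i))=M(A(U))$, and $\|m-x\|\le\eps$.
\end{proof}

In Section~\ref{sect:unital} we also need to pass from ideals of an intermediate algebra to ideals of~$A$; compare \cite[Lemma~2.3.2]{AM03}.

\begin{lem}\label{lem:essential}
Let $B$ be a $C^*$-algebra with $A\subseteq B\subseteq\mloc$, and let $J$ be an essential ideal of~$B$. Then $J\cap A$ is an essential ideal of~$A$.
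\end{lem}

\begin{proof}
Let $K$ be an ideal of $A$ with $K\cap J=0$. The quotient map $B\to B/J$ is injective on $K$, hence isometric on~$K$. Take $y\in J$, $a\in K$ with $\|a\|\le1$, and $\eps>0$. Choose an essential ideal $I$ of $A$ and $m\in M(I)$ with $\|m-y\|\le\eps$. For $c\in I$ with $\|c\|\le1$ we have $mac\in K$ and $yac\in J$, whence
\[
\|mac\|=\operatorname{dist}(mac,J)\le\|mac-yac\|\le\eps.
\]
As $ma\in M(I)$, it follows that $\|ma\|\le\eps$, and so $\|ya\|\le2\eps$. Thus $JK=0$, which forces $K=0$.
\end{proof}

\section{Non-unital quotients}\label{sect:nonunital}

\noindent
In this section we show that the obstruction to $\Mloc\mloc=\mloc$ lies in the set
\[
N=\{t\in X\mid t\text{ is not isolated and }A/t\text{ is not unital}\}.
\]
Fix a countable base of $X$ and delete from $T$ the boundaries of its members, which are closed and nowhere dense. This does not change $F$, and $T$ now has a countable base of relatively clopen sets.

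\begin{lem}\label{lem:two-sides}
If $t\in T$ is not isolated in $X$, there are disjoint relatively open sets $V,W\subseteq T$ with $t\in\ol V\cap\ol W$.
\end{lem}

\begin{proof}
Let $O$ be an open neighbourhood of $t$ in~$X$. The set $O\setminus\{t\}$ is open and non-empty, so it contains some $s\in T$, and $O\setminus\{s\}$ is again an open neighbourhood of~$t$. Hence $t$ has a neighbourhood base $D_1\supsetneq D_2\supsetneq\cdots$ in $T$ consisting of clopen sets. Let $V$ be the union of the sets $D_k\setminus D_{k+1}$ with $k$ even, and $W$ the union of those with $k$ odd.
\end{proof}

\begin{theor}\label{thm:nonunital}
If $N$ is not meagre, then $\Mloc\mloc\ne\mloc$.
\end{theor}

\begin{proof}
The set
\[
E=\{x\in\mloc\mid x(t)\in A/t\text{ for almost all }t\}
\]
is an ideal of $\mloc$. It contains $A$, so it is essential by~\eqref{eq:ann}. It suffices to find a self-adjoint $q\in F\setminus\mloc$ with $qE\subseteq E$. Indeed, $q$ then defines an element of $M(E)\subseteq\Mloc\mloc$, and by \eqref{eq:ann} no other element of $F$ defines the same multiplier.

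Let $(t_n)$ be a dense sequence in $N\cap T$. Since $N\cap T$ is not meagre, every dense open subset of $X$ meets it and thus contains some~$t_n$. Choose $V_n,W_n$ for $t_n$ as in Lemma~\ref{lem:two-sides}.

Let $h\in A$ be strictly positive, so that $hA$ is dense in~$A$. The spectrum of $h(t_n)$ accumulates at~$0$, since otherwise the support projection of $h(t_n)$ would be an identity of $A/t_n$. We can therefore pick $\lambda_n>0$ in this spectrum with $\lambda_{n+1}<\lambda_n/4$. Let $f_n\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ at $\lambda_n$ and zero outside $(\lambda_n/2,2\lambda_n)$. The elements $p_n=f_n(h)\in A$ are mutually orthogonal positive contractions, with $\|p_n(t_n)\|=1$ and $\|p_nh\|\le2\lambda_n\to0$. Hence every subseries of $\sum_np_n$ converges strictly, and
\[
q(t)=\sum_{n=1}^\infty\chi_{V_n}(t)\,p_n(t)\in M(A/t)\qquad(t\in T)
\]
defines a positive contraction $q\in F$.

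The partial sums $q_k=\sum_{n\le k}\chi_{V_n}p_n$ belong to $\mloc$. If $x\in E$, strict convergence gives $q_k(t)x(t)\to q(t)x(t)$ in the norm of $A/t$ for almost all~$t$. By Lemma~\ref{lem:limits}, $qx\in\mloc$, and so $qx\in E$.

Suppose that $q\in\mloc$. Then $c=\|m-q\|<1/2$ for some $m\in M(A(U))$ with $U$ dense and open. Choose $n$ with $t_n\in U$. As $qp_n=\chi_{V_n}p_n^2$, we have
\begin{align*}
\|(mp_n-p_n^2)(t)\|&\le c\quad\text{for almost all }t\in V_n\cap U,\\
\|(mp_n)(t)\|&\le c\quad\text{for almost all }t\in W_n\cap U.
\end{align*}
The point $t_n$ lies in the closure of both sets, so both inequalities hold at $t_n$ by Lemma~\ref{lem:lsc}(ii). This gives $1=\|p_n(t_n)^2\|\le2c<1$, a contradiction.
\end{proof}

We recover \cite[Corollary~3.8]{AM11}, which contains Theorems~3.3 and~3.7 of that paper.

\begin{corol}\label{cor:tensor}
Let $A=C\otimes B$, where $B$ and $C$ are separable, one of them is nuclear, $B$ is simple and non-unital, and $\Prim(C)$ has a dense $G_\delta$ subset of closed points. Then $\Mloc\mloc=\mloc$ if and only if the isolated points are dense in $\Prim(A)$.
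\end{corol}

\begin{proof}
By separability and nuclearity, $X$ is homeomorphic to $\Prim(C)\times\Prim(B)$ \cite[Theorem~B.45]{RW}, that is, to $\Prim(C)$. So our standing assumptions hold. For $t\in X$, the canonical map $B\to M(A/t)$ is non-degenerate, and it is isometric because $B$ is simple. If $A/t$ were unital, an approximate identity of $B$ would therefore converge in norm, which is impossible. Thus $N=X\setminus X_0$, where $X_0$ is the set of isolated points.

If $X_0$ is not dense, $N$ has interior points and Theorem~\ref{thm:nonunital} applies. If $X_0$ is dense, it is the smallest dense open set. Then $\mloc=M(I_0)$ for $I_0=A(X_0)$. As $I_0$ has no proper essential ideal,
\begin{equation}\label{eq:discrete}
\Mloc{M(I_0)}=\Mloc{I_0}=M(I_0),
\end{equation}
which completes the proof.
\end{proof}

\section{Unital quotients}\label{sect:unital}

\noindent
We turn to the positive result, keeping the standing assumptions of Section~\ref{sect:prelims}.

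\begin{theor}\label{thm:unital}
Suppose that $A/t$ is unital for almost all~$t$, and let $B$ be a $C^*$-algebra with $A\subseteq B\subseteq\mloc$. Then $\Mloc B\subseteq\mloc$; that is, the inclusion of $B$ extends to an injective $*$-homomorphism $\Mloc B\to\mloc$. In particular, $\Mloc\mloc=\mloc$.
\end{theor}

\begin{proof}
Let $J$ be an essential ideal of $B$ and $y\in M(J)$. By Lemma~\ref{lem:essential}, $I=J\cap A$ is essential in~$A$. Let $(e_n)$ be a countable approximate identity of~$I$. For almost all $t$, the sequence $(e_n(t))$ is an approximate identity of the unital algebra $A/t$, so $e_n(t)\to1$ in norm.

Put $x_n=ye_n\in J\subseteq\mloc$. Then $\|x_n\|\le\|y\|$ and $e_kx_n=(e_ky)e_n$ for all $k,n$. At almost every $t$ we can choose $k$ with $e_k(t)$ invertible, and see that
\[
x_n(t)=e_k(t)^{-1}\,(e_ky)(t)\,e_n(t)
\]
converges in norm as $n\to\infty$. By Lemma~\ref{lem:limits}, the limit function $x$ belongs to $\mloc$. For $b\in J$, passing to the pointwise limit in $bx_n=(by)e_n$ gives $bx=by$. Hence $c(xb)=(cy)b=c(yb)$ for all $b,c\in J$, and $xb=yb$ by~\eqref{eq:ann}.

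We have shown that the canonical $*$-homomorphism
\[
\{x\in\mloc\mid xJ+Jx\subseteq J\}\longrightarrow M(J)
\]
is surjective. It is injective by~\eqref{eq:ann}. Its inverse sends $y$ to the only $x\in\mloc$ with $xb=yb$ for all $b\in J$. By this uniqueness, the inverses fix $B$ and are compatible with restriction to smaller essential ideals. They therefore define an isometric $*$-homomorphism on the direct limit $\Mloc B$. When $B=\mloc$, this map is injective and fixes $\mloc$, so the two algebras coincide.
\end{proof}

\begin{remark}
In \cite{AM11} the inclusion $\Mloc B\subseteq\mloc$ is read inside the injective envelope of~$A$. It is the same inclusion. Indeed, with $x$, $y$ and $I$ as above we have $(x-y)I=0$, and an element of the injective envelope that annihilates an essential ideal of $A$ is zero \cite[Proposition~2.12]{AM08}.
\end{remark}

A $C^*$-algebra is \emph{quasicentral} if its centre is contained in none of its primitive ideals. The following is \cite[Theorem~4.7]{AM11}.

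\begin{corol}\label{cor:quasicentral}
Let $A$ be a separable $C^*$-algebra with a quasicentral essential ideal and with a dense $G_\delta$ set of closed points in $\Prim(A)$. Then $\Mloc B\subseteq\mloc$ for every $C^*$-algebra $B$ with $A\subseteq B\subseteq\mloc$, and $\Mloc\mloc=\mloc$.
\end{corol}

\begin{proof}
Let $A(U)$ be the ideal in question, so that $U$ is dense and open. For $t\in U\cap T$, the algebra $A/t$ is a primitive quotient of $A(U)$ and so has a non-zero central element. In a faithful irreducible representation this element is a non-zero scalar. Hence $A/t$ is unital, and Theorem~\ref{thm:unital} applies.
\end{proof}

The two theorems combine to give a criterion.

\begin{corol}\label{cor:iff}
Let $A$ be a separable $C^*$-algebra with a dense $G_\delta$ set of closed points in $\Prim(A)$. Then $\Mloc\mloc=\mloc$ if and only if the non-isolated points $t$ with $A/t$ non-unital form a meagre set.
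\end{corol}

\begin{proof}
Necessity is Theorem~\ref{thm:nonunital}. Suppose that $N$ is meagre. Let $X_0$ be the set of isolated points, $I_0=A(X_0)$ and $I_1=A(X\setminus\ol{X_0})$. The ideal $I_0\oplus I_1$ is essential, so $\mloc=M(I_0)\oplus\Mloc{I_1}$. Each summand is its own local multiplier algebra: the first by~\eqref{eq:discrete}, and the second by Theorem~\ref{thm:unital} applied to~$I_1$.
\end{proof}

Finally, the application to derivations in \cite[Corollary~4.9]{AM11} carries over, by the same reduction to Pedersen's theorem.

\begin{corol}
Under the hypotheses of Theorem~\ref{thm:unital}, all derivations of $\mloc$ are inner.
\end{corol}

\begin{proof}
A derivation $d$ of $\mloc$ is bounded \cite{Sak}, so $A$ lies in a separable $d$-invariant $C^*$-subalgebra $B$ of $\mloc$. Every derivation of a separable $C^*$-algebra is implemented by an element of its local multiplier algebra \cite[Proposition~2]{Ped78}. By Theorem~\ref{thm:unital} there is thus $y\in\mloc$ such that $\delta=d-\operatorname{ad}y$ vanishes on~$B$. If $I$ is an essential ideal of $A$ and $m\in M(I)$, then $\delta(m)a=\delta(ma)-m\delta(a)=0$ for all $a\in I$. So $\delta(m)=0$ by~\eqref{eq:ann}, and $\delta=0$ by continuity.
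\end{proof}

\end{document}
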